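\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hcurl}{\bm{H}(\mathbf{curl})}
\newcommand{\Hdiv}{\bm{H}(\operatorname{div})}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Optimal preconditioning for high-order de Rham]{Coefficient-robust preconditioning of optimal complexity for the high-order de Rham complex on hexahedral meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct preconditioners for high-order discretizations of diffusion problems in $H^1$, $\Hcurl$, and $\Hdiv$ on unstructured quadrilateral and hexahedral meshes.
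Their condition numbers are bounded independently of the polynomial degree $p$, the mesh size, and arbitrary jumps of both coefficients across elements.
The degree-$p$ problem is reduced to one lowest-order problem with $\mathcal O(\log p)$ cells per element and direction, together with independent local problems of polylogarithmic size.
The reduction and the local solves cost $\mathcal O(1)$ operations per unknown.
As a consequence, any optimal preconditioner for the lowest-order problem on the original, unrefined mesh yields an optimal preconditioner for every $p$, and also for the anisotropic low-order-refined system.
The underlying splitting exists for every tensor-product complex.
For multipatch splines and $hp$ boundary layer meshes it gives condition numbers independent of degrees, knots, smoothness, aspect ratios, and coefficient jumps, with no logarithmic factors.
\end{abstract}
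\maketitle

\section{Introduction}

High-order finite element operators on quadrilateral and hexahedral meshes can be applied without assembling a matrix, using $\mathcal O(p)$ operations per unknown at polynomial degree $p$.
The efficiency of a solver is then decided by its preconditioner.
The basic problems posed on the de Rham complex have the form
\begin{equation}\label{eq:problem}
 a(u,v):=(\alpha\,\dd u,\dd v)+(\beta u,v)=(f,v),
\end{equation}
where $\dd$ is the gradient, curl, or divergence.
Ideally, a preconditioner for \eqref{eq:problem} costs $\mathcal O(1)$ operations per unknown, and its quality depends neither on $p$, nor on the mesh size, nor on the material coefficients $\alpha$ and $\beta$.

Low-order-refined preconditioning, which goes back to Orszag \cite{Ors}, achieves part of this goal.
Dohrmann \cite{Doh} and Pazner, Kolev, and Dohrmann \cite{PKD} proved that the high-order matrix $A_p$ of \eqref{eq:problem} is spectrally equivalent to the lowest-order matrix $A_h$ on the mesh refined at the Gauss--Lobatto points.
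The equivalence holds element by element and is therefore insensitive to coefficient jumps.
The approach has since been extended to collapsed triangles \cite{Paz} and to nonconforming discretizations of variable order \cite{Qin}.
It leaves open how to solve systems with $A_h$.
This matrix is as large as $A_p$, and its mesh has aspect ratios of order $p$, so the convergence theory for lowest-order solvers on shape-regular meshes \cite{Hip97,Hip98,AFW,HX} does not apply.
In particular, the analysis of domain decomposition preconditioners for $A_h$ in $\Hcurl$ and $\Hdiv$ is stated as an open problem in \cite{PKD}.

More is known for scalar problems.
Overlapping Schwarz methods are robust in $p$ \cite{Pav}, and wavelets and dyadic grids lead to methods of optimal complexity \cite{BSS,BCCD}.
For arbitrary coefficient jumps, iterative substructuring gives condition numbers of order $(1+\log p)^2$ \cite{PW}, also on boundary layer meshes \cite{TV}.
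For multipatch splines in two dimensions, the bounds of \cite{ScT} grow with both the degree and the number of knots.
For the whole complex in $d$ dimensions, Brubeck and Farrell \cite{BF} give relaxations that cost $\mathcal O(p^{d+1})$ operations per element, with robustness supported by experiments; see \cite{BFKP} for simplices.
Two independently jumping coefficients are a known difficulty for substructuring in $\Hcurl$ even at lowest order \cite{DW}.

In this paper we prove that the polynomial degree can be removed from \eqref{eq:problem} at linear cost, for all spaces in the complex and all elementwise coefficients.
On a shape-regular mesh, the problem reduces to a lowest-order problem on a mesh with $\mathcal O(\log^d p)$ cells per element, rather than $p^d$, and to small local problems.
The resulting domain decomposition preconditioner for $A_p$ and $A_h$ has a uniformly bounded condition number.
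A further reduction leads to the lowest-order problem on the unrefined mesh, so that an optimal solver for $p=1$ gives an optimal solver for all $p$ (Theorem~\ref{thm:main}).
The constants do not depend on the domain, its topology, or the boundary conditions.
For arbitrary tensor-product spaces, including splines of any degree, we obtain a block diagonalization on unstructured patch layouts whose condition number can be brought arbitrarily close to that caused by the geometry alone (Corollary~\ref{cor:splines}).
To our knowledge, no bounds of this kind were available in $\Hcurl$ or $\Hdiv$.

The main observation is one-dimensional.
Up to constants in both the $L^2$ norm and the $H^1$ seminorm, a subspace of logarithmic dimension carries all of the coupling between neighboring intervals, and its complement can be diagonalized.
Several ingredients have precedents.
Logarithmically many grid points suffice to reproduce the boundary response of an interval in the optimal grids of Ingerman, Druskin, and Knizhnerman \cite{IDK}.
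Splittings of a spline space into a large interior part and a small boundary part were used by Hofreither and Takacs \cite{HT}.
Diagonalization by tensor products is the fast diagonalization method \cite{LRT,SaT,BF}, whose multilevel counterparts appear in \cite{GO,BSS}.
Our nested polynomial acceleration follows Axelsson and Vassilevski \cite{AV}.

The paper is organized as follows.
Section~\ref{sec:1d} constructs the one-dimensional splittings.
Section~\ref{sec:multi} extends them to the reference cube, and Section~\ref{sec:fe} to unstructured meshes.
The preconditioner of optimal complexity is given in Section~\ref{sec:opt}, and Section~\ref{sec:concl} concludes.

\section{One-dimensional splittings}\label{sec:1d}

Let $U\subset H^1(-1,1)$ be a finite-dimensional space containing the linear functions, and let $U'$ be the space of its derivatives.
We write $\|\cdot\|$ for the $L^2$ norm, $v^{(0)}=v$, and $v^{(1)}=v'$.

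\begin{defn}[Splitting]\label{def:split}
A \textbf{splitting} of $U$ is a direct sum
\[
 U=S\oplus\bigoplus_\lambda \R\psi_\lambda ,\qquad 1\in S,\qquad \psi_\lambda(\pm1)=0 .
\]
We call $S$ the \textbf{skeleton} and the $\psi_\lambda$ the \textbf{modes}.
If $U$ is invariant under $x\mapsto -x$, we require that this reflection preserve $S$ and permute the lines $\R\psi_\lambda$.
The splitting has \textbf{constants} $0<c_j\le 1\le C_j$, $j=0,1$, if every $v=s+\sum_\lambda a_\lambda\psi_\lambda$ with $s\in S$ satisfies
\begin{equation}\label{eq:split}
 c_j\|v^{(j)}\|^2\le \|s^{(j)}\|^2+\sum_\lambda a_\lambda^2\|\psi_\lambda^{(j)}\|^2\le C_j\|v^{(j)}\|^2,\qquad j=0,1 .
\end{equation}
\end{defn}

Since $S$ contains the constants, we also have the direct sum $U'=S'\oplus\bigoplus_\lambda\R\psi_\lambda'$.

\begin{rem}[Notation]
The constants in $\lesssim$, $\approx$, and $\mathcal O(\cdot)$ depend only on the space dimension and, where it is assumed, on the shape regularity defined in Section~\ref{sec:fe}.
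Costs are counts of arithmetic operations.
Dense factorizations and symmetric eigenproblems are charged cubic cost.
\end{rem}

\subsection{Arbitrary spaces}

Let $\mu_{\max}$ be the maximum of $\|v'\|^2/\|v\|^2$ over $U$.

\begin{prop}\label{prop:bands}
For every $\theta>1$, the space $U$ has a splitting with
\[
 c_0=C_0=1,\qquad c_1=\theta^{-1},\qquad C_1=\theta,\qquad \dim S\le 3+2\log_\theta\mu_{\max}.
\]
\end{prop}
\begin{proof}
Consider the eigenproblem $(v',w')=\mu(v,w)$ for all $w\in U$.
The constants have eigenvalue $0$, and all other eigenvalues are at least $\pi^2/4>1$.
For $\ell\ge0$, let $E_\ell$ be spanned by the eigenfunctions with $\theta^\ell\le\mu<\theta^{\ell+1}$.
These spaces are mutually orthogonal in both inner products, and
\begin{equation}\label{eq:band}
 \theta^\ell\|v\|^2\le\|v'\|^2\le\theta^{\ell+1}\|v\|^2\qquad\text{for all } v\in E_\ell .
\end{equation}
Let $W_\ell=E_\ell\cap H^1_0$, and let $S_\ell$ be its $L^2$-orthogonal complement in $E_\ell$, so that $\dim S_\ell\le2$.
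Put $S=\R\oplus\bigoplus_\ell S_\ell$, and take as modes $L^2$-orthonormal bases of the spaces $W_\ell$.
If $U$ is symmetric, then so are all of these spaces, and we choose each mode even or odd.

The splitting is $L^2$-orthogonal, which gives \eqref{eq:split} for $j=0$.
Let $v_\ell$ be the component of $v$ in $E_\ell$.
By \eqref{eq:band}, both $\|v'\|^2$ and the middle expression in \eqref{eq:split} for $j=1$ lie between $\sum_\ell\theta^\ell\|v_\ell\|^2$ and $\theta$ times this sum.
\end{proof}

\subsection{Gauss--Lobatto points}

For the Gauss--Lobatto grid, the skeleton can be taken to be a finite element space, and the change of basis can be made fast.
Assume $p\ge8$, and let $-1=x_0<\dots<x_p=1$ be the Gauss--Lobatto points.
The classical spacing estimate for zeros of Jacobi polynomials \cite{Nev} gives
\begin{equation}\label{eq:spacing}
 x_i-x_{i-1}\approx \min(i,\,p+1-i)/p^2 .
\end{equation}
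Let $m$ be the largest integer with $2^m\le p/4$, and let $y=x_{2^{\lfloor m/2\rfloor}}$.
We use four nested, symmetric grids:
\[
 X_h=\{x_i\}_{i=0}^p,\qquad
 X_g=\{\pm x_0,\pm x_1,\pm x_2,\pm x_4,\dots,\pm x_{2^m}\},\qquad
 X_c=\{\pm1,\pm y\},\qquad X_1=\{\pm1\}.
\]
The corresponding spaces of continuous piecewise linear functions are $U_h\supset U_g\supset U_c\supset U_1$.
The \emph{geometric grid} $X_g$ has $2m+3\le2\log_2p-1$ intervals.
By \eqref{eq:spacing}, its neighboring intervals have comparable lengths, and $1+y\approx1/p$.

On any grid, a piecewise linear function satisfies
\begin{equation}\label{eq:lump}
 \tfrac13\textstyle\sum_i w_iv_i^2\le\|v\|^2\le\sum_iw_iv_i^2,
\end{equation}
where $v_i$ are its nodal values and $w_i$ is half the total length of the intervals at node $i$.

\begin{prop}\label{prop:fast}
The space $U_h$ has a splitting with skeleton $U_g$ and constants $c_j\approx C_j\approx1$.
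The map from the coefficients of this splitting to nodal values, the corresponding map for $U_h'$, and their transposes can be applied in $\mathcal O(p)$ operations, after a setup of cost $\mathcal O(p\log^4p)$.
\end{prop}
\begin{proof}
\emph{Uniform grids.}
We recall the linear prewavelets \cite{CQ}.
Let $V_\ell$ be the piecewise linear space on $2^\ell$ equal intervals of $[0,1]$, and let $Q_\ell$ be the $L^2$ projection onto it.
For each odd node $i$ of level $\ell\ge1$, let $\phi_{\ell,i}\in V_\ell$ have the nodal values $(1,-6,10,-6,1)$ centered at that node, folded into $[0,1]$ by even reflection.
A direct computation shows that $\phi_{\ell,i}$ is orthogonal to $V_{\ell-1}$.
The matrix of values of the $\phi_{\ell,i}$ at the odd nodes is tridiagonal, with diagonal entries at least $10$ and off-diagonal entries $1$.
Hence, by \eqref{eq:lump}, these functions are a uniformly $L^2$-stable basis of $(Q_\ell-Q_{\ell-1})V_\ell$.
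Also $\|\phi_{\ell,i}'\|\approx2^\ell\|\phi_{\ell,i}\|$.

We use the standard equivalence \cite{Osw}
\[
 \|v\|_{H^1}^2\approx\|Q_0v\|^2+\sum_{\ell\ge1}4^\ell\|(Q_\ell-Q_{\ell-1})v\|^2,
\]
applied to $v$ minus its mean.
Together with $L^2$ orthogonality, it shows that $v=v_0+\sum a_{\ell,i}\phi_{\ell,i}$, with $v_0$ linear, satisfies
\begin{equation}\label{eq:wavelet}
 \|v^{(j)}\|^2\approx\|v_0^{(j)}\|^2+\sum_{\ell,i}a_{\ell,i}^2\|\phi_{\ell,i}^{(j)}\|^2,\qquad j=0,1 .
\end{equation}
At most two functions on each level are nonzero at an endpoint.
We call the others \emph{interior}.

\emph{Reduction to dimension $\mathcal O(\log^2p)$.}
Each interval of $X_g$ other than the middle one consists of a power-of-two number of intervals of $X_h$.
We call such an interval a segment.
Using the binary expansion of half its number of intervals, we cut the middle interval symmetrically into $\mathcal O(\log p)$ further segments of this kind, with a single central interval if $p$ is odd.
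By \eqref{eq:spacing}, the intervals within a segment have comparable lengths.
Thus \eqref{eq:wavelet} remains true on each segment when the prewavelets are transferred to it through their nodal values.

Extend the interior prewavelets of all segments by zero.
Let $\widetilde S$ consist of those $v\in U_h$ whose expansion on every segment contains no interior prewavelet.
Summing \eqref{eq:wavelet} over the segments shows that $\widetilde S$ and the interior prewavelets form a splitting of $U_h$ with constants $\approx1$.
Moreover $U_g\subset\widetilde S$ and $\dim\widetilde S=\mathcal O(\log^2p)$.

\emph{Reduction to $U_g$.}
For $v\in U_h$, take the $L^2$ projection onto linear functions on each interval of $X_g$, and average the resulting values at each node.
This defines a projection $\pi:U_h\to U_g$ that commutes with the reflection.
It is local and preserves constants, and neighboring intervals of $X_g$ are comparable.
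By \eqref{eq:lump} and the Poincar\'e inequality on three neighboring intervals, $\|(\pi v)^{(j)}\|\lesssim\|v^{(j)}\|$ for $j=0,1$.
The first and last intervals of $X_g$ are intervals of $X_h$, so $\pi v(\pm1)=v(\pm1)$.

Therefore $\widetilde S=U_g\oplus Z$ with $Z=\widetilde S\cap\ker\pi\subset H_0^1$, and this sum is stable for $j=0,1$.
Choose a basis of $Z$, consisting of even and odd functions, that is orthogonal in both inner products.
Adding it to the interior prewavelets gives the required splitting.

\emph{Cost.}
A dense matrix of order $\mathcal O(\log^2p)$ converts coefficients in $U_g\oplus Z$ to prewavelet coefficients on the segments.
The usual level-by-level reconstruction then gives nodal values in $\mathcal O(p)$ operations.
For $U_h'$, we precede this by partial sums on $X_g$ and follow it by differences on $X_h$.
The transposes reverse these steps.
The setup is dominated by forming the Gram matrices of $\mathcal O(\log^2p)$ vectors of length $p+1$.
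\end{proof}

Two cruder splittings will take us from $U_g$ to $U_1$.

\begin{prop}\label{prop:crude}
There are splittings of $U_g$ with skeleton $U_c$, and of $U_c$ with skeleton $U_1$, whose constants satisfy $c_0=\frac12$, $C_0\lesssim p$, and $c_1=C_1=1$.
\end{prop}
\begin{proof}
In each case let $Z$ consist of the functions that vanish on the coarser grid.
Take as modes a basis of $Z$, consisting of even and odd functions, that is orthogonal in both inner products.
In $v=s+z$, the function $s$ is the nodal interpolant of $v$, so $s'$ and $z'$ are orthogonal.
The weights in \eqref{eq:lump} at the nodes $\pm1$ have sizes $p^{-2}$, $p^{-1}$, and $1$ on $X_g$, $X_c$, and $X_1$.
At the nodes $\pm y$ they have sizes $p^{-1}$ on $X_g$ and $1$ on $X_c$.
Hence $\|s\|^2\lesssim p\|v\|^2$ in both cases, and the triangle inequality completes the proof.
\end{proof}

\subsection{Size of the skeleton}

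The logarithmic dimension in Proposition~\ref{prop:fast} is necessary.

\begin{prop}\label{prop:lower}
Every splitting of $U_h$ satisfies $\max(C_0,C_1)\dim S\gtrsim\log p$.
\end{prop}
\begin{proof}
For $0<t\le1$, let $g(t)$ be the maximum of $s(1)^2/(\|s\|^2+t^2\|s'\|^2)$ over $S$.
The trace inequality gives $g(t)\lesssim1/t$.
For $t\ge p^{-2}$, the space $U_h$ contains a ramp $v$ of width $\approx t$ with $v(1)=1$.
Its skeleton component also has the value $1$ at $x=1$, so \eqref{eq:split} gives $\max(C_0,C_1)\,g(t)\gtrsim1/t$.
Thus $\max(C_0,C_1)\int_0^1g\gtrsim\log p$.

In an eigenbasis of $S$, the function $g$ is a sum of $\dim S$ terms $b/(1+t^2\mu)$ with $b,\mu\ge0$.
For one such term let $\tau=\min(1,\mu^{-1/2})$.
The bound $g(\tau)\lesssim1/\tau$ gives $b\tau\lesssim1$, and the integral of the term over $(0,1)$ is at most $\frac\pi2b\tau$.
Hence $\int_0^1g\lesssim\dim S$.
\end{proof}

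\section{Equivalences in multiple dimensions}\label{sec:multi}

To treat all spaces of the complex at once, we use differential forms $u=\sum_Ju_J\,dx_J$ on $\widehat\kappa=[-1,1]^d$, $d\ge2$, and write $\dd$ for the exterior derivative.
Given a space $U_{(i)}$ for each direction $i$, define
\[
 \cU=\bigotimes_{i=1}^d\big(U_{(i)}\oplus U_{(i)}'\,dx_i\big).
\]
If $d=3$ and every $U_{(i)}$ is the space $\mathcal Q_p$ of polynomials of degree $p$, then the forms of degree $k=0,1,2$ in $\cU$ are the Lagrange, N\'ed\'elec, and Raviart--Thomas elements.
The trace on a face $x_i=\pm1$ evaluates the $i$th factor at that endpoint and discards the terms containing $dx_i$.

\subsection{Block decomposition}

Suppose that each $U_{(i)}$ has a splitting, with common constants $c_j$ and $C_j$.
The $i$th factor of $\cU$ is then the direct sum of the one-dimensional complexes
\[
 \mathcal C_*=S\oplus S'dx,\qquad \mathcal C_\lambda=\R\psi_\lambda\oplus\R\psi_\lambda'\,dx .
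\]
A \emph{label} is a tuple $\nu=(\nu_1,\dots,\nu_d)$ in which each $\nu_i$ is either $*$ or a mode index.
Its \emph{rank} is the number of mode indices, and its \emph{block} is $\cU_\nu=\mathcal C_{\nu_1}\otimes\dots\otimes\mathcal C_{\nu_d}$.
Blocks on the faces of $\widehat\kappa$ are defined in the same way.

\begin{prop}\label{prop:blocks}
The complex $\cU$ is the direct sum of the subcomplexes $\cU_\nu$.
If $u=\sum_\nu u_\nu$ is a $k$-form, then each of its components satisfies
\[
 c_0^{d-k}c_1^k\,\|u_J\|^2\le\sum_\nu\|(u_\nu)_J\|^2\le C_0^{d-k}C_1^k\,\|u_J\|^2 .
\]
The trace of $\cU_\nu$ on a face $x_i=\pm1$ is zero unless $\nu_i=*$.
In that case it lies in the block of the face whose label is $\nu$ with the $i$th entry deleted.
\end{prop}
\begin{proof}
Each $\mathcal C_{\nu_i}$ is closed under $\dd$, which gives the first claim.
The inequalities \eqref{eq:split} compare two Gram matrices on $U$ and two on $U'$, and such comparisons are preserved under Kronecker products.
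The component $u_J$ has $k$ factors of type $U'$ and $d-k$ factors of type $U$, which gives the constants.
The statement on traces follows from $\psi_\lambda(\pm1)=0$.
\end{proof}

\subsection{Localization}

Now assume that all directions have the same skeleton $S$, and that $S$ is the piecewise linear space on a symmetric grid.
Let $\nu$ have rank $r\ge1$, and let $I$ be the set of directions in which it has a mode.
There are $2^{d-r}$ cells $\sigma$ of $\widehat\kappa$ of dimension $r$ that are parallel to the directions in $I$.
We distribute a form in $\cU_\nu$ among these cells.
An ordinary partition of unity would not commute with $\dd$, and would therefore mix the two terms of \eqref{eq:problem}.
The presence of a mode allows us to correct this.

\begin{prop}\label{prop:local}
There are linear operators $L_\sigma:\cU_\nu\to\cU_\nu$, preserving the form degree, such that
\[
 \sum_\sigma L_\sigma=1,\qquad \dd L_\sigma=L_\sigma\dd,\qquad \|L_\sigma u\|\lesssim\|u\| .
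\]
For a face $F$ of $\widehat\kappa$, we have $\tr_FL_\sigma u=0$ if $\sigma\not\subset F$.
If $\sigma\subset F$, then $\tr_FL_\sigma u=L_\sigma^F\tr_Fu$, where $L^F_\sigma$ is given by the same construction on $F$.
The construction is equivariant under the symmetries of the cube.
\end{prop}
\begin{proof}
For $i\in I$, define $K_i$ on $\cU_\nu$ by
\[
 K_i(\psi_{\nu_i}'dx_i\wedge\omega)=\psi_{\nu_i}\omega,\qquad K_i(\psi_{\nu_i}\omega)=0,
\]
where $\omega$ is a form in the other variables.
Checking these two cases gives $\dd K_i+K_i\dd=1$.
Since $\psi_{\nu_i}\in H_0^1$, the Poincar\'e inequality gives $\|K_i\|\le2/\pi$.
The average $K=r^{-1}\sum_{i\in I}K_i$ has the same two properties.

Next let $\chi_\pm=(1\pm x)/2$.
Define $\Xi_\pm$ on $S$ as multiplication by $\chi_\pm$ followed by nodal interpolation.
On $S'$, define it as multiplication by the midpoint value of $\chi_\pm$ on each interval.
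Then $\Xi_++\Xi_-=1$, and both operators are bounded in $L^2$ by \eqref{eq:lump}.
For $s\in S$,
\begin{equation}\label{eq:leibniz}
 (\Xi_\pm s)(\pm1)=s(\pm1),\qquad(\Xi_\pm s)(\mp1)=0,\qquad (\Xi_\pm s)'-\Xi_\pm(s')=\pm\tfrac12\bar s,
\end{equation}
where $\bar s$ is the piecewise constant function of interval means of $s$.

Let $\Xi_\sigma$ act as the identity in the directions in $I$, and as $\Xi_\pm$ in each direction $j\notin I$, where $x_j=\pm1$ on $\sigma$.
Then $\sum_\sigma\Xi_\sigma=1$.
By \eqref{eq:leibniz} and the product rule for $\dd$, both $\Xi_\sigma$ and $\dd\,\Xi_\sigma-\Xi_\sigma\dd$ are bounded in $L^2$.
Set
\[
 L_\sigma=\dd\,\Xi_\sigma K+\Xi_\sigma K\dd=\Xi_\sigma+(\dd\,\Xi_\sigma-\Xi_\sigma\dd)K .
\]
The first expression shows that $L_\sigma$ commutes with $\dd$ and that the $L_\sigma$ sum to the identity.
The second shows that $L_\sigma$ is bounded.

On a face normal to a direction in $I$, all forms in $\cU_\nu$ have zero trace.
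On any other face $F$, the trace commutes with $\dd$ and $K$.
By \eqref{eq:leibniz}, it annihilates the range of $\Xi_\sigma$ if $\sigma\not\subset F$, and it intertwines $\Xi_\sigma$ with its analogue on $F$ if $\sigma\subset F$.
Finally, none of the definitions depends on the order or the orientation of the coordinates.
\end{proof}

\section{Finite element spaces}\label{sec:fe}

Let $\mathcal T$ be a conforming mesh of a Lipschitz domain $\Omega\subset\R^d$, consisting of $M$ elements $\kappa=T_\kappa(\widehat\kappa)$ with bi-Lipschitz maps $T_\kappa$.
Two elements meet in a common cell or not at all, and their parametrizations of a common cell differ by a symmetry of the cube.

Each oriented edge carries a space $U$ with a splitting.
Parallel edges of an element carry the same data, and reversing an edge reflects them.
Let $\cV^k$ be the space of $k$-forms whose pullback to each element lies in $\cU$ and whose traces agree on common faces.
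The traces may also be required to vanish on any chosen set of boundary faces.
We write $\cV^k(U)$ when the same symmetric space $U$ is used on all edges.
We assume $0\le k\le d-1$, since for $k=d$ there is no coupling between elements.

We compare \eqref{eq:problem} with a form $\widehat a=\sum_\kappa\widehat a_\kappa$ defined on the pullbacks by
\begin{equation}\label{eq:ref}
 \widehat a_\kappa(u,u)=\sum_{|J|=k+1}\alpha_{\kappa,J}\|(\dd u)_J\|^2_{\widehat\kappa}+\sum_{|J|=k}\beta_{\kappa,J}\|u_J\|_{\widehat\kappa}^2 ,
\end{equation}
where the weights are arbitrary positive numbers.
They are chosen so that $\widehat a\le a\le\Theta\,\widehat a$ on every element.
Two cases are of interest.
\begin{itemize}
\item The problem is \emph{shape regular} if $|DT_\kappa|\lesssim h_\kappa$ and $|DT_\kappa^{-1}|\lesssim h_\kappa^{-1}$, each vertex belongs to boundedly many elements, and $\alpha$ and $\beta$ vary by at most a fixed factor within each element.
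A change of variables then gives $\Theta\lesssim1$, with weights that do not depend on $J$.
\item If the elements are rectangular boxes of any aspect ratio, with constant coefficients on each, then $\Theta=1$.
\end{itemize}
In neither case is any relation assumed between $\alpha$ and $\beta$, or between their values on different elements.

\subsection{Block diagonalization}

Consider the pairs $(\kappa,\nu)$ consisting of an element and a label.
We \emph{link} $(\kappa,\nu)$ and $(\kappa',\nu')$ if the elements share a face, both labels have $*$ in the direction normal to it, and their other entries describe the same block of that face.
For each connected class $\Gamma$ of linked pairs, let $\cV^k_\Gamma$ consist of those $u\in\cV^k$ whose components $u_{\kappa,\nu}$ vanish outside $\Gamma$.

Links preserve the rank.
The pairs of rank $0$ form a single class, whose space is the finite element space built from the skeletons.
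In three dimensions, a class of rank $1$ occupies a sheet of elements, a class of rank $2$ a chain of elements, and a class of rank $3$ a single element.
Links preserve the modes up to reflection and permutation, so a class contains at most $2^dd!$ labels on any one element.

\begin{thm}\label{thm:blocks}
The space $\cV^k$ is the direct sum of the spaces $\cV^k_\Gamma$.
The form
\[
 \widetilde a(u,u)=\sum_{\kappa,\nu}\widehat a_\kappa(u_{\kappa,\nu},u_{\kappa,\nu})
\]
is block diagonal with respect to this sum, and
\begin{equation}\label{eq:equiv}
 \underline c\;\widehat a\le\widetilde a\le\overline C\,\widehat a,\qquad
 \underline c=c_0^{d-k}c_1^{k+1},\qquad\overline C=C_0^{d-k}C_1^{k+1},
\end{equation}
for every mesh and all weights.
\end{thm}
\begin{proof}
Let $u\in\cV^k$, and let $F$ be the common face of $\kappa$ and $\kappa'$.
The two elements induce the same blocks on $F$, by the symmetry requirements on the splittings.
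By Proposition~\ref{prop:blocks}, each block of $F$ receives the trace of exactly one block of $\kappa$ and one block of $\kappa'$, and these two are linked.
The blocks of $F$ form a direct sum, so the traces of $u$ agree block by block.
Likewise, a boundary condition holds block by block.
Hence the sum of the components of $u$ in any one class belongs to $\cV^k$.
This proves the direct sum, and $\widetilde a$ is block diagonal by its definition.

The $\nu$-component of $\dd u$ on $\kappa$ is $\dd u_{\kappa,\nu}$.
We can therefore apply Proposition~\ref{prop:blocks} to each component of $u$ and of $\dd u$, multiply by the weights in \eqref{eq:ref}, and sum.
Since $c_j\le1\le C_j$, this gives \eqref{eq:equiv}.
\end{proof}

\begin{cor}\label{cor:splines}
Let the spaces $U$ on the edges be arbitrary, of dimension at most $n$.
Let $\theta>1$, and let $s$ be the largest skeleton dimension given by Proposition~\ref{prop:bands}.
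The inverse $B$ of the matrix of $\widetilde a$ satisfies
\[
 \cond(BA)\le\Theta\,\theta^{2k+2},
\]
where $A$ is the matrix of \eqref{eq:problem} in a tensor-product basis.
It can be applied in
\[
 \mathcal O\Big(Mn^{d+1}+M^2\sum_{r=0}^{d-1}n^rs^{2(d-r)}\Big)
\]
operations.
For a fixed patch layout and $s\lesssim n^{1/3}$, both setup and application cost $\mathcal O(n^{d+1})$.
\end{cor}
\begin{proof}
The bound follows from Theorem~\ref{thm:blocks} and Proposition~\ref{prop:bands}.
The one-dimensional eigenproblems cost $\mathcal O(Mn^3)$.
The change of basis is a Kronecker product on each element and costs $\mathcal O(Mn^{d+1})$.
The classes of rank $r<d$ have $\mathcal O(Mn^rs^{d-r})$ unknowns in total, and each has $\mathcal O(Ms^{d-r})$ unknowns.
Dense factorizations of these blocks cost $\mathcal O(M^3n^rs^{3(d-r)})$, and solves cost $\mathcal O(M^2n^rs^{2(d-r)})$.
The classes of rank $d$ have bounded size.
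\end{proof}

\begin{rem}
Let $U$ be any space of continuous splines of degree at most $p$ containing the linear functions, with shortest knot span $\delta$.
The inverse inequality for polynomials gives $\mu_{\max}\lesssim p^4/\delta^2$, so $s=\mathcal O(\log(2+p/\delta))$ for $\theta=2$.
Corollary~\ref{cor:splines} thus covers the conforming multipatch spline complexes \cite{BRSV}, with any knots and smoothness.
It also covers $hp$ elements on geometric, Shishkin, or any other tensor-product refinements of the patches.
The aspect ratios of the refined cells do not enter $\Theta$, and the refinements on the two sides of a patch interface need not be related in the normal direction.
The cost $\mathcal O(n^{d+1})$ is that of fast diagonalization on a single patch.
\end{rem}

\subsection{A domain decomposition preconditioner}

For shape-regular problems, the sheets and chains can be replaced by local patches.
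Suppose that all edges carry the same symmetric space $U$, whose skeleton $S$ is the piecewise linear space on a symmetric grid.
Let $\sigma$ be a cell of $\mathcal T$ of dimension $r\ge1$, and let $\lambda$ be a choice of one mode for each of its $r$ directions.
On an element containing $\sigma$, this choice determines a label, with $*$ in the directions transversal to $\sigma$.

Let $\cV^k_{\sigma,\lambda}$ consist of the forms in $\cV^k(U)$ that lie in the block with this label on each element containing $\sigma$, and that vanish on all other elements.
Its dimension is $\mathcal O((\dim S)^{d-r})$.
Define the additive Schwarz operator
\begin{equation}\label{eq:schwarz}
 B=E_SB_SE_S^T+\sum_{\sigma,\lambda}E_{\sigma,\lambda}\widehat A_{\sigma,\lambda}^{-1}E_{\sigma,\lambda}^T .
\end{equation}
Here $E_S$ and $E_{\sigma,\lambda}$ are the inclusions of $\cV^k(S)$ and $\cV^k_{\sigma,\lambda}$ into $\cV^k(U)$.
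The matrices of $\widehat a$ on these three spaces are $\widehat A_S$, $\widehat A_{\sigma,\lambda}$, and $\widehat A$, and $B_S$ is a symmetric preconditioner for $\widehat A_S$.

\begin{thm}\label{thm:schwarz}
Let the problem be shape regular, and let the spectrum of $B_S\widehat A_S$ lie in $[1/\varrho,1]$.
Then the spectrum of $B\widehat A$ lies in
\[
 \big[\,(C_d\,\overline C\varrho)^{-1},\ 2^d/\underline c\,\big],
\]
where $\underline c$ and $\overline C$ are given by \eqref{eq:equiv} and $C_d$ depends only on $d$.
\end{thm}
\begin{proof}
We use the standard identity \cite{TW}
\[
 \langle B^{-1}u,u\rangle=\min\Big\{\langle B_S^{-1}u_S,u_S\rangle+\sum_{\sigma,\lambda}\widehat a(u_{\sigma,\lambda},u_{\sigma,\lambda})\Big\},
\]
where the minimum is over all decompositions $u=u_S+\sum u_{\sigma,\lambda}$.
Each summand lies in a single block on each element, so $\widehat a$ and $\widetilde a$ agree on it.
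At most $2^d$ summands contribute to any pair $(\kappa,\nu)$.
Hence $\underline c\,\widehat a(u,u)\le\widetilde a(u,u)\le2^d\langle B^{-1}u,u\rangle$, which is the upper bound on the spectrum.

For the lower bound, let $u_S$ be the component of $u$ of rank $0$.
It belongs to $\cV^k(S)$ by Theorem~\ref{thm:blocks}.
On each element $\kappa\supset\sigma$ put $u_{\sigma,\lambda}=L_\sigma u_{\kappa,\nu}$, where $\nu$ is the label determined by $(\sigma,\lambda)$, and put $u_{\sigma,\lambda}=0$ elsewhere.

We check that this form is conforming, using Proposition~\ref{prop:local}.
On a face that does not contain $\sigma$, its traces vanish.
On an interior face $F\supset\sigma$, the two components of $u$ involved are linked and so have the same trace.
Both traces of $u_{\sigma,\lambda}$ are obtained from this trace by applying $L_\sigma^F$, and therefore agree.
Homogeneous boundary conditions are preserved for the same reason.
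Thus $u_{\sigma,\lambda}\in\cV^k_{\sigma,\lambda}$, and $u=u_S+\sum u_{\sigma,\lambda}$ because $\sum_\sigma L_\sigma=1$.

Since $L_\sigma$ is bounded and commutes with $\dd$, on each element we have
\[
 \|u_{\sigma,\lambda}\|\lesssim\|u_{\kappa,\nu}\|,\qquad\|\dd u_{\sigma,\lambda}\|\lesssim\|\dd u_{\kappa,\nu}\| .
\]
The weights do not depend on $J$, so we may multiply the squares of these inequalities by them and sum.
This gives $\langle B^{-1}u,u\rangle\le C_d\,\varrho\,\widetilde a(u,u)\le C_d\,\varrho\,\overline C\,\widehat a(u,u)$.
\end{proof}

\section{Preconditioning with optimal complexity}\label{sec:opt}

Let $A_p$, $A_h$, $A_g$, and $A_1$ be the matrices of \eqref{eq:problem} on $\cV^k(\mathcal Q_p)$, $\cV^k(U_h)$, $\cV^k(U_g)$, and $\cV^k(U_1)$.
Thus $A_h$ is the low-order-refined matrix, $A_g$ is a lowest-order matrix with $\mathcal O(\log^dp)$ cells per element, and $A_1$ is the lowest-order matrix on $\mathcal T$ itself.
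Put $N=Mp^d$, which is proportional to the number of high-order degrees of freedom.

Nodal interpolation $I_h:\mathcal Q_p\to U_h$ is a bijection that preserves endpoint values and commutes with the reflection.
It satisfies $\|(I_hv)^{(j)}\|\approx\|v^{(j)}\|$ for $j=0,1$ \cite{Can}.
Taking tensor products gives the equivalence of \cite{Doh,PKD}.
If $A_p$ is written in the interpolation--histopolation basis, whose degrees of freedom are those of $\cV^k(U_h)$, then
\begin{equation}\label{eq:lor}
 \langle A_pu,u\rangle\approx\langle A_hu,u\rangle
\end{equation}
for shape-regular problems, uniformly in $p$ and in the coefficients.

\begin{thm}\label{thm:main}
Let the problem be shape regular, let $p\ge8$, and let $A$ be either $A_p$ or $A_h$.
\begin{enumerate}
\item[(a)] Let $B_g$ be a symmetric preconditioner such that the spectrum of $B_gA_g$ lies in $[1/\varrho_g,1]$.
There is a symmetric positive definite $B$ with $\cond(BA)\lesssim\varrho_g$ whose application requires one application of $B_g$ and $\mathcal O(N)$ further operations.
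\item[(b)] Let $B_1$ be a symmetric preconditioner of cost $T_1$ such that the spectrum of $B_1A_1$ lies in $[1/\varrho_1,1]$.
There is a symmetric positive definite $B$ with $\cond(BA)\lesssim1$ whose application costs
\[
 \mathcal O\big(N+p^{d-k}\sqrt{\varrho_1}\,(M+T_1)\big).
\]
\end{enumerate}
In both cases, setup and storage beyond those of $B_g$ or $B_1$ are $\mathcal O(N)$.
The constants are independent of $p$, the mesh size, $\Omega$, the boundary conditions, and the jumps and relative size of $\alpha$ and $\beta$.
In particular, if $\varrho_1\lesssim1$ and $T_1\lesssim M$, then $B$ has bounded condition number and costs $\mathcal O(N)$.
\end{thm}
\begin{proof}
By \eqref{eq:lor} and $\Theta\lesssim1$, it suffices to precondition the matrix of $\widehat a$ on $\cV^k(U_h)$.
Replacing $a$ by $\widehat a$ multiplies $\varrho_g$ and $\varrho_1$ by at most $\Theta$.

(a) Use \eqref{eq:schwarz} with the splitting of Proposition~\ref{prop:fast} and $B_S=B_g$.
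The bound on the condition number is Theorem~\ref{thm:schwarz}.
To apply the sum of the inclusions, we add the local contributions to the coefficients of each block on each element, and then apply the one-dimensional transform in each direction.
This costs $\mathcal O(p^d)$ per element, as does the transpose.

There are $\mathcal O(M)$ cells of each dimension $r\ge1$.
Each carries $\mathcal O(p^r)$ local problems of size $\mathcal O(\log^{d-r}p)$.
Their matrices are assembled from the one-dimensional matrices of $U_g$ and the numbers $\|\psi_\lambda\|$ and $\|\psi'_\lambda\|$.
Dense factorization of all of them costs
\[
 \mathcal O\Big(M\sum_{r=1}^dp^r\log^{3(d-r)}p\Big)=\mathcal O(N),
\]
which also bounds the storage and the cost of the solves.
The one-dimensional setup costs $\mathcal O(p\log^4p)=\mathcal O(p^d)$.

(b) We recall Chebyshev acceleration.
If the spectrum of a preconditioned matrix lies in a known interval $[\ell_1,\ell_2]\subset(0,\infty)$, then $\mathcal O(\sqrt{\ell_2/\ell_1})$ Chebyshev steps, suitably scaled, define a fixed symmetric preconditioner for which the spectrum lies in $[\frac12,1]$.
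Put $q=p^{(d-k)/2}$.
Both splittings of Proposition~\ref{prop:crude} have $\underline c\approx1$ and $\overline C\lesssim q^2$.

First apply Theorem~\ref{thm:schwarz} to $U_c$, with skeleton $U_1$ and $B_S=B_1$.
The local problems have bounded size, and the condition number is $\mathcal O(q^2\varrho_1)$.
Acceleration gives a preconditioner $B_c$ on $\cV^k(U_c)$, with spectrum in $[\frac12,1]$, of cost
\[
 T_c\lesssim q\sqrt{\varrho_1}\,(M+T_1).
\]
Next apply Theorem~\ref{thm:schwarz} to $U_g$, with skeleton $U_c$ and $B_S=B_c$.
The local problems again have bounded size.
The dense one-dimensional transforms, the local solves, and a product with the sparse matrix cost $\mathcal O(M\log^{d+1}p)$ together.
The condition number is $\mathcal O(q^2)$, so acceleration gives a preconditioner on $\cV^k(U_g)$, with spectrum in $[\frac12,1]$, of cost
\[
 T_g\lesssim q\,(M\log^{d+1}p+T_c)\lesssim N+p^{d-k}\sqrt{\varrho_1}\,(M+T_1).
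\]
Using this preconditioner as $B_S$ in the proof of (a) completes the argument.
\end{proof}

\begin{rem}
For $p<8$, take the skeleton $U_1$ and a basis of $U_h\cap H_0^1$ as in Proposition~\ref{prop:crude}.
The constants are then bounded, and a single step of the proof gives (b).
\end{rem}

\begin{rem}
Optimal preconditioners for $A_1$ are available in the settings of \cite{Hip97,Hip98,AFW}.
Whenever one is, preconditioned conjugate gradients reduces the energy error of the system $A_h$ by a factor $\varepsilon$ in $\mathcal O(N\log(1/\varepsilon))$ operations.
For $A_p$ the same number of iterations suffices, and the preconditioner is asymptotically cheaper than the $\mathcal O(pN)$ operator evaluation.
The total cost remains $\mathcal O(N)$ even if $\sqrt{\varrho_1}\,(M+T_1)$ is as large as $p^kM$.
\end{rem}

\begin{rem}
Without shape regularity, Theorem~\ref{thm:blocks} and Proposition~\ref{prop:fast} still apply.
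In three dimensions, the classes of rank $3$ have bounded size, and those of rank $2$ give banded or cyclically banded systems.
The remaining classes contain only $\mathcal O(Mp\log^2p)$ unknowns in total.
Theorem~\ref{thm:main} does not cover this case, because the problems on sheets can then no longer be localized by Theorem~\ref{thm:schwarz}.
\end{rem}

\section{Conclusions}\label{sec:concl}

We have shown that a tensor-product de Rham complex on an unstructured mesh splits, stably on each element, into a skeleton of logarithmic size per direction and decoupled lower-dimensional problems.
The splitting commutes with the exterior derivative and is bounded in $L^2$, so its constants do not depend on the coefficients.
For Gauss--Lobatto grids it can be applied in linear time.
This gives a domain decomposition preconditioner for the high-order and low-order-refined systems in $H^1$, $\Hcurl$, and $\Hdiv$ that is uniform in $p$, in the mesh size, and in all coefficient jumps.
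It also reduces the construction of an optimal high-order solver to the case $p=1$ on the same mesh.

The solver for that lowest-order problem is taken as given, and any dependence it has on the coefficients is inherited through $\varrho_1$ and $T_1$.
We have not analyzed the particular overlapping Schwarz methods of \cite{Doh}, and we report no numerical experiments.
The inner iterations in Theorem~\ref{thm:main}(b) serve to establish the complexity bound.
In practice, we expect part (a), with a single coarse solve, to be the more useful form.

\end{document}
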